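\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newenvironment{thm}{{\bf Theorem.\ }\em}{}
\newenvironment{lem}{{\bf Lemma.\ }\em}{}

\begin{document}
\setcounter{section}{-1}

\title[Denominator identity by interpolation]
{The denominator identity for basic Lie superalgebras
by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The denominator identity for basic Lie superalgebras is due to V.~Kac and
M.~Wakimoto in defect one and to M.~Gorelik in general. We show that it is an
instance of Lagrange's interpolation formula. This gives one short proof for all
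basic Lie superalgebras and all sets of simple roots allowed in the identity.
\end{abstract}

\maketitle

\section{Introduction}
Let $\fg$ be a basic simple Lie superalgebra. By~\cite{K1}, it is a Lie algebra or
has one of the types $A(m,n)$, $B(m,n)$, $C(n)$, $D(m,n)$, $D(2,1,a)$, $F(4)$,
$G(3)$. In type $A$ we work, as in~\cite{G}, with $\fgl(m|n)$; the identity for the
simple algebra follows by restriction to the Cartan subalgebra of $\fsl(m|n)$.

Let $\Delta_0$ and $\Delta_1$ be the sets of even and odd roots in
$V=\fh^*_{\mathbb R}$, and let $\Delta$ be their union. Choose a set of positive roots
$\Delta_+$ with the set of simple roots $\Pi$; thus $\Pi$ is linearly independent and
$\Delta_+\subset\sum_{\alpha\in\Pi}\mathbb Z_{\geq0}\alpha$. For $A\subset\Delta$ put
$$R(A):=\frac{\prod_{\alpha\in A\cap\Delta_0}(1-e^{-\alpha})}
{\prod_{\alpha\in A\cap\Delta_1}(1+e^{-\alpha})}.$$
The Weyl denominator is $R:=R(\Delta_+)$. We write $\rho$ for the half-sum of the
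positive even roots minus the half-sum of the positive odd roots, and $W^{\#}$ for the
Weyl group of the ``larger'' part $\Delta^{\#}$ of $\Delta_0$, which is listed
in~\ref{roots}. A set of roots is {\em maximal isotropic} if it is a basis of a maximal
isotropic subspace of $V$. Its cardinality is the {\em defect} of $\fg$.

\medskip\noindent
\begin{thm}
For every maximal isotropic set $S$ and every set of simple roots $\Pi\supset S$,
\begin{equation}\label{main}
Re^{\rho}=\sum_{w\in W^{\#}}\sgn(w)\,
w\Bigl(\frac{e^{\rho}}{\prod_{\beta\in S}(1+e^{-\beta})}\Bigr).
\end{equation}
\end{thm}

In defect zero this is Weyl's identity, extended to $B(0,l)$ by V.~Kac~\cite{K2}.
Kac and M.~Wakimoto~\cite{KW} stated the theorem and obtained the defect one case from
the structure of Verma modules. The remaining cases were settled by
M.~Gorelik~\cite{G}. She classifies the pairs $(S,\Pi)$ up to odd reflections and one
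further move. For suitable representatives she then determines, type by type, the
leading term and the skew-invariance of the right-hand side.

Other approaches are known for parts of the list. For $\fgl(m|n)$, E.~M.~Moens and
J.~Van der Jeugt~\cite{MV} identified the denominator identity with the evaluation of a
Cauchy--Vandermonde determinant; this is the earlier work closest to ours.
Denominator formulas for distinguished sets of positive roots were deduced from Howe
duality in~\cite{KMP}, and \cite{GKMP} extends~(\ref{main}) to arbitrary sets of
positive roots, taking~(\ref{main}) as input. The identity is also a form of the
Kac--Wakimoto character formula for the trivial module, see~\cite{CHR,CK,GK}.

Our proof rests on the following observation. Let $D$ be the Weyl denominator of the
{\em smaller} part $\Delta_0\setminus\Delta^{\#}$. It is a Laurent polynomial in $|S|$
variables, and the odd roots define a finite grid of values for these variables.
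After multiplication by a common factor, (\ref{main}) reads
$D=\sum_{w\in W^{\#}}wP$, where $P$ is a Laurent polynomial vanishing on the whole
grid except at one point $\mu$. This is the Lagrange interpolation formula for $D$,
because

(i) the exponents occurring in $D$ lie within the range of those in $P$;

(ii) $D$ vanishes at the points of the grid outside the orbit $W^{\#}\mu$;

(iii) at $\mu$ the ratio $D/P$ is a Weyl denominator of defect zero.

Each of these facts takes a paragraph to prove, for an arbitrary pair $(S,\Pi)$. We do
not classify these pairs, use odd reflections, compute $\rho$ or expand in series, and
$\fgl(n|n)$ and the exceptional algebras need no separate argument. Apart from the list
of roots and standard structure theory, the only input is Weyl's identity for ordinary
root systems.

The individual tools are not new. Counting degrees and zeros is the usual way to
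evaluate Cauchy's determinant, and the relation between interpolation and symmetrization
is classical, see~\cite{L,CL}. The specialization in (iii) is the one which describes
the Duflo--Serganova functor~\cite{DS} on supercharacters~\cite{HR}; it is applied to
sums like~(\ref{main}) in~\cite{GH}. A count of roots underlying the cancellation in
(iii) appears in~\cite[Lemma 2.2(d)]{KW}. What is new, to our knowledge, is the reading
of~(\ref{main}) as an interpolation formula for all $\fg$ and all $(S,\Pi)$, together
with the bound (i).

\section{Reformulation and first cases}
All computations take place in the field of fractions of the group algebra
$\mathbb Q[e^{\lambda},\ \lambda\in V]$, where $W^{\#}$ acts by
$we^{\lambda}=e^{w\lambda}$.

\subsection{Eliminating $\rho$}
Set $N:=\Delta_+\setminus S$. The expression
$$Re^{\rho}=\frac{\prod_{\alpha\in\Delta_+\cap\Delta_0}(e^{\alpha/2}-e^{-\alpha/2})}
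{\prod_{\alpha\in\Delta_+\cap\Delta_1}(e^{\alpha/2}+e^{-\alpha/2})}$$
shows that $w(Re^{\rho})=\sgn(w)Re^{\rho}$. Dividing~(\ref{main}) by $Re^{\rho}$, we
see that it is equivalent to
\begin{equation}\label{one}
\sum_{w\in W^{\#}}w\bigl(R(N)^{-1}\bigr)=1.
\end{equation}

\subsection{Defect zero}\label{zero}
Here $S=\emptyset$ and $\Delta^{\#}=\Delta_0$. For an ordinary reduced root system,
possibly reducible or empty, (\ref{one}) is thus Weyl's denominator identity
$Re^{\rho}=\sum_w\sgn(w)e^{w\rho}$, which we take as known.

For $B(0,l)$ the even roots form the system $C_l$, and the odd roots are the halves
$\pm\ve_i$ of its long roots. Since $(1-e^{-2\alpha})/(1+e^{-\alpha})=1-e^{-\alpha}$,
the product $R$ equals the Weyl denominator of $B_l$. The systems $B_l$ and $C_l$ have
the same Weyl group, so~(\ref{one}) holds for $B(0,l)$ too.

\subsection{Case $\fgl(m|1)$}
This example is not needed later, but it shows the mechanism. Take
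$\Pi=\{\ve_m-\ve_{m-1},\ldots,\ve_2-\ve_1,\ve_1-\delta\}$ and $S=\{\ve_1-\delta\}$.
With $x_i=e^{\ve_i}$ and $y=-e^{\delta}$ we have
$$R(N)^{-1}=\prod_{i>j>1}\frac1{1-x_j/x_i}\cdot\prod_{i>1}\frac{x_i-y}{x_i-x_1}.$$
By~\ref{zero}, summing over the permutations of $x_2,\ldots,x_m$ removes the first
product. So~(\ref{one}) becomes Lagrange's formula for the constant polynomial:
$$\sum_{k=1}^m\ \prod_{i\neq k}\frac{x_i-y}{x_i-x_k}=1.$$

\section{Notation}
From now on $\fg$ has defect $n\geq1$.

\subsection{Root systems}\label{roots}
The list of roots in~\cite{K1} can be written as follows. There is an orthogonal
decomposition
$$V=V^{\#}\oplus\mathbb R\delta_1\oplus\ldots\oplus\mathbb R\delta_n,$$
where, after rescaling the invariant form, $V^{\#}$ is positive definite and
$(\delta_j,\delta_j)=-1$. The set $\Delta_0$ is the union of
$\Delta^{\#}\subset V^{\#}$ and a set $\Delta_2$ lying in the span of the $\delta_j$.
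The odd roots outside $V^{\#}$ are
$$\pm(\delta_j-\lambda),\qquad 1\leq j\leq n,\quad\lambda\in M,$$
where $M\subset V^{\#}$ is a finite $W^{\#}$-stable set whose non-zero elements are
unit vectors. In the table $m\geq n$, $j\neq k$, and $\ve_1,\ldots,\ve_m$ is an
orthonormal basis of $V^{\#}$.
$$\begin{array}{|l||l|l|l|}
\hline
\fg&\Delta^{\#}&\Delta_2&M\\
\hline
\fgl(m|n)&A_{m-1}&\delta_j-\delta_k&\ve_i\\
\osp(2m+1|2n)&B_m&\pm\delta_j\pm\delta_k,\ \pm2\delta_j&0,\ \pm\ve_i\\
\osp(2n+1|2m)&C_m&\pm\delta_j\pm\delta_k,\ \pm\delta_j&\pm\ve_i\\
\osp(2m|2n),\ m>n&D_m&\pm\delta_j\pm\delta_k,\ \pm2\delta_j&\pm\ve_i\\
\osp(2n|2m)&C_m&\pm\delta_j\pm\delta_k&\pm\ve_i\\
F(4),\ n=1&B_3&\pm2\delta_1&\text{the 8 spin weights}\\
G(3),\ n=1&G_2&\pm2\delta_1&0,\ \text{the 6 short roots}\\
\hline
\end{array}$$

Odd roots inside $V^{\#}$ occur only in the third row, where they are $\pm\ve_i$. All
root spaces are one-dimensional. The parity of roots extends to a homomorphism
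$p$ from the root lattice to $\mathbb Z/2\mathbb Z$: it is the sum of the
$\ve$-coordinates in the third row, and the sum of the $\delta$-coordinates otherwise.

The fifth row with $n=1$ is $C(m+1)$. For $B(n,n)$ the second and third rows give both
choices of $\Delta^{\#}$ allowed in~\cite{G}. For $D(2,1,a)$ one takes
$\Delta^{\#}=D_2$, see~\cite[Remarks 1.1(b)]{KW}, and $S$ is a single odd root. None of
the data in~(\ref{main}) depends on $a$, so this case is the same as $\osp(4|2)$.

\subsubsection{}\label{abc}
We record three properties visible in the table.

(a) {\em The orthonormal $n$-tuples in $M^n$ form one $W^{\#}$-orbit.}
In the first five rows one permutes the $\ve_i$ and, for $\osp$, changes their signs;
for $D_m$ the condition $m>n$ leaves a spare coordinate with which to make the number
of sign changes even. In the last two rows $M\setminus\{0\}$ is one orbit.

(b) {\em If $\nu\in M^n$ is not orthonormal, then either $\nu_j=0$ and
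$2\delta_j\in\Delta_2$ for some $j$, or $\nu_j=\pm\nu_k$ and
$\delta_j\mp\delta_k\in\Delta_2$ for some $j\neq k$.}

(c) {\em Outside the first row $M=-M$. If $2\delta_j\in\Delta_2$, then $|M|>2n$.}

\subsection{The set $S$}
Fix $S\subset\Pi$ as in the theorem.

\subsubsection{}\label{lemS}
\begin{lem}
There is an orthonormal tuple $\mu=(\mu_1,\ldots,\mu_n)\in M^n$ such that
$S=\{\beta_1,\ldots,\beta_n\}$ with $\beta_j=\pm(\delta_j-\mu_j)$. A root orthogonal to
$S$ lies in $\pm S$ or in $V^{\#}$.
\end{lem}
\begin{proof}
The isotropic roots are $\pm(\delta_j-\lambda)$ with $\lambda\in M\setminus\{0\}$. For
$\lambda,\lambda'\in M$ the number
$(\delta_j-\lambda,\delta_j-\lambda')=(\lambda,\lambda')-1$ can vanish only if
$\lambda=\lambda'$. Hence the $n$ elements of $S$ involve different $\delta_j$, and a
root $\pm(\delta_j-\lambda)$ orthogonal to $\beta_j$ equals $\pm\beta_j$. For $j\neq k$
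we have $(\mu_j,\mu_k)=\pm(\beta_j,\beta_k)=0$. Finally, for $\alpha\in\Delta_2$ the
numbers $(\alpha,\beta_j)=\pm(\alpha,\delta_j)$ are not all zero.
\end{proof}

\subsubsection{}
Let $N'$ be the set of roots in $N$ orthogonal to $S$, and let $W'$ be the stabilizer of
the tuple $\mu$ in $W^{\#}$. By the lemma, $N'$ is the set of positive roots in
$$\Delta':=\{\alpha\in\Delta\cap V^{\#}\mid(\alpha,\mu_j)=0\text{ for all }j\}.$$
This is an ordinary root system, except in the third row, where it is $B(0,m-n)$. Its
Weyl group is $W'$, because the pointwise stabilizer of a set of vectors in a Weyl group
is generated by the reflections in the roots orthogonal to this set
\cite[1.12, 1.14]{H}. So~\ref{zero} gives
\begin{equation}\label{small}
\sum_{w\in W'}w\bigl(R(N')^{-1}\bigr)=1.
\end{equation}

\subsection{The functional $f$}
Choose a linear function $f:V\to\mathbb R$ equal to $0$ on $S$ and to $1$ on
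$\Pi\setminus S$. A root annihilated by $f$ is a linear combination of $S$. It is
therefore isotropic and orthogonal to $S$, so it lies in $\pm S$ by Lemma~\ref{lemS}.
Thus
\begin{equation}\label{f}
N=\{\alpha\in\Delta\mid f(\alpha)>0\},\qquad
\{\lambda\in M\mid f(\lambda)=f(\delta_j)\}=\{\mu_j\}.
\end{equation}
The hypothesis $S\subset\Pi$ will be used only through~(\ref{f}).

\section{Outline of the proof}
\subsection{The grid}
Let $K$ be the field of fractions of $\mathbb Q[e^{\lambda},\ \lambda\in V^{\#}]$ and
put $y_j:=-e^{\delta_j}$. For $Y\in K[y_1^{\pm1},\ldots,y_n^{\pm1}]$ and $\nu\in M^n$
denote by $Y(\nu)\in K$ the result of the substitution $y_j=e^{\nu_j}$,
$1\leq j\leq n$. The group $W^{\#}$ preserves $K$ and fixes each $y_j$, so
\begin{equation}\label{equiv}
(wY)(w\nu)=w\bigl(Y(\nu)\bigr).
\end{equation}

Set
$$A_j:=\{\lambda\in M\mid f(\lambda)<f(\delta_j)\},\qquad
B_j:=\{\lambda\in M\mid f(\lambda)>f(\delta_j)\}.$$
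By~(\ref{f}), these two sets partition $M\setminus\{\mu_j\}$. Let $\cL$ be the $K$-span
of the monomials $y_1^{r_1}\cdots y_n^{r_n}$ with $-|A_j|\leq r_j\leq|B_j|$ for all
$j$. This space is $W^{\#}$-stable.

{\em An element of $\cL$ which vanishes on $M^n$ is zero.} Indeed, after multiplication
by $\prod_jy_j^{|A_j|}$ it is a polynomial of degree less than $|M|$ in each variable,
and it vanishes on a product of $n$ sets of cardinality $|M|$.

\subsection{The polynomials $D$ and $P$}
Put $D:=R(N\cap\Delta_2)$ and $P:=R(N\setminus\Delta_2)^{-1}$, so that $R(N)=D/P$.
Explicitly,
\begin{align*}
D&=\prod_{\alpha\in N\cap\Delta_2}(1-e^{-\alpha}),\\
P&=R(N\cap V^{\#})^{-1}\prod_{j=1}^n\Bigl(\,\prod_{\lambda\in A_j}(1-e^{\lambda}y_j^{-1})
\prod_{\lambda\in B_j}(1-e^{-\lambda}y_j)\Bigr).
\end{align*}
The first factor of $P$ belongs to $K$. Hence
\begin{equation}\label{P}
P\in\cL,\qquad P(\nu)=0\ \text{ for }\nu\in M^n\setminus\{\mu\}.
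\end{equation}
Since $D$ is $W^{\#}$-invariant, (\ref{one}) is equivalent to the vanishing of
$$Y:=D-\sum_{w\in W^{\#}}wP.$$

\subsection{Three steps}
In Sections~\ref{seci} and~\ref{secii} we prove that

(i) $D\in\cL$;

(ii) $D(\nu)=0$ for $\nu\in M^n\setminus W^{\#}\mu$;

(iii) $P(\mu)=D(\mu)R(N')^{-1}$.

\subsection{Deduction of the theorem}
By (i) and~(\ref{P}) we have $Y\in\cL$, so it suffices to show that $Y$ vanishes on
$M^n$. By~(\ref{equiv}) and~(\ref{P}), the polynomial $wP$ vanishes on
$M^n\setminus\{w\mu\}$. Together with (ii), this gives $Y(\nu)=0$ for
$\nu\notin W^{\#}\mu$.

At the point $\mu$ only the terms with $w\in W'$ contribute, and these $w$ fix $D(\mu)$
by~(\ref{equiv}). Using (iii) and~(\ref{small}) we get
$$\sum_{w\in W^{\#}}(wP)(\mu)=\sum_{w\in W'}w\bigl(P(\mu)\bigr)
=D(\mu)\sum_{w\in W'}w\bigl(R(N')^{-1}\bigr)=D(\mu).$$
Thus $Y(\mu)=0$. Since $Y$ is $W^{\#}$-invariant, it vanishes on the whole orbit
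$W^{\#}\mu$. Hence $Y=0$, which proves~(\ref{main}).\qed

\section{Degrees: step (i)}\label{seci}
Fix $j$. For $\alpha\in\Delta_2$ let $c(\alpha)$ be the coefficient of $\delta_j$ in
$\alpha$. The exponents of $y_j$ in $D$ lie between $-d_-$ and $d_+$, where
$$d_-:=\sum_{\substack{\alpha\in\Delta_2\\ c(\alpha)>0,\ f(\alpha)>0}}c(\alpha),\qquad
d_+:=\sum_{\substack{\alpha\in\Delta_2\\ c(\alpha)>0,\ f(\alpha)<0}}c(\alpha).$$
To prove that $d_-\leq|A_j|$, we assign $c(\alpha)$ elements of $A_j$ to each root
$\alpha$ in the first sum:
$$\delta_j\mp\delta_k\ \mapsto\ \pm\mu_k;\qquad
\delta_j\ \mapsto\ -\mu_j;\qquad
2\delta_j\ \mapsto\ -\mu_j,\ \lambda_0.$$
In the last case $\lambda_0$ is an element of
$M\setminus\{\pm\mu_1,\ldots,\pm\mu_n\}$ with $f(\lambda_0)\leq0$. It exists because,
by~\ref{abc}(c), this set is non-empty and stable under the change of sign.

The assigned vectors belong to $M$, since either $M=-M$ or only the roots
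$\delta_j-\delta_k$ occur. They belong to $A_j$: in the first case
$f(\delta_j)-f(\pm\mu_k)=f(\alpha)>0$, and in the other two cases $f(\delta_j)>0$
while $f\leq0$ on the assigned vectors. They are pairwise distinct, because $\mu$ is
orthonormal and $\Delta_2$ does not contain both $\delta_j$ and $2\delta_j$. Therefore
$d_-\leq|A_j|$.

The only property of $f$ used here is that $f(\delta_k)=f(\mu_k)$ for all $k$. Replacing
$f$ by $-f$ we obtain $d_+\leq|B_j|$. This proves (i).

\section{Values: steps (ii), (iii)}\label{secii}
\subsection{Step (ii)}
By~\ref{abc}(a), a tuple $\nu\in M^n\setminus W^{\#}\mu$ is not orthonormal. Let
$\alpha\in\Delta_2$ be the root provided by~\ref{abc}(b). Then $e^{\alpha}$ is $y_j^2$
or $y_jy_k^{\mp1}$, and it takes the value $1$ at $\nu$. One of $\pm\alpha$ lies in
$N$, so a factor of $D$ vanishes at $\nu$. This proves (ii).

\subsection{Step (iii)}
The function $f$ and the scalar products with the elements of $S$ are constant on the
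cosets of the lattice $\mathbb ZS$ spanned by $S$. By~(\ref{f}), the set
$N\setminus N'$ is therefore a disjoint union of classes
$C=\Delta\cap(\alpha+\mathbb ZS)$, where $\alpha\in N\setminus N'$.

\subsubsection{}\label{lemC}
\begin{lem}
Each of these classes contains as many even roots as odd roots.
\end{lem}
\begin{proof}
Choose $\beta\in S$ with $(\alpha,\beta)\neq0$, and $x_{\pm}\in\fg_{\pm\beta}$ with
$(x_+,x_-)=1$. The coset $\alpha+\mathbb ZS$ does not contain $0$, so the odd operator
$u:=\ad(x_++x_-)$ preserves $E:=\bigoplus_{\gamma\in C}\fg_{\gamma}$. As $\pm2\beta$ are
not roots, $u^2=\ad[x_+,x_-]$. This acts on each $\fg_{\gamma}\subset E$ by the scalar
$(\gamma,\beta)=(\alpha,\beta)\neq0$. Thus $u$ maps the even part of $E$
isomorphically onto the odd part. The claim follows, since the root spaces are
one-dimensional.
\end{proof}

\subsubsection{}
For $\alpha$ in the root lattice let $z_{\alpha}\in K$ be the value of
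$(-1)^{p(\alpha)}e^{-\alpha}$ at $\mu$. We have $z_{\alpha+\gamma}=z_{\alpha}z_{\gamma}$,
and $z_{\beta}=1$ for $\beta\in S$. Hence $z_{\alpha}$ is constant on each class $C$.

Moreover, $z_{\alpha}=\pm e^{-\bar\alpha}$, where $\bar\alpha$ is obtained from $\alpha$
by replacing each $\delta_j$ by $\mu_j$. For $\alpha\in N$ we have
$f(\bar\alpha)=f(\alpha)>0$, so $z_{\alpha}\neq1$. We may therefore evaluate $D/P=R(N)$
factor by factor:
$$\frac{D(\mu)}{P(\mu)}=\frac{\prod_{\alpha\in N\cap\Delta_0}(1-z_{\alpha})}
{\prod_{\alpha\in N\cap\Delta_1}(1-z_{\alpha})}.$$
By Lemma~\ref{lemC}, the factors coming from each class in $N\setminus N'$ cancel. The
factors coming from $N'\subset V^{\#}$ are not changed by the substitution. Hence
$D(\mu)/P(\mu)=R(N')$. This proves (iii) and completes the proof of the theorem.

\end{document}
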